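\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Lie}{\mathit{Lie}}
\newcommand{\Conj}{\mathit{Conj}}

\title{On the $S_n$-module $\Lie_n^{(2)}$ and Euler's binary identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Sundaram's theorem that the regular representation of the symmetric group is a sum of exterior powers of the modules $\Lie_n^{(2)}$. We show that it suffices to check the theorem in one variable, where it says that every integer $n\ge 0$ has a unique binary expansion. The same argument yields the companion identities for $\Lie_n^{(2)}$, and the theorems of Thrall, Cadogan and Solomon. It requires no Ramanujan sums, M\"obius inversion, Lyndon words or Lie algebras.
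\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a simple explanation of the decomposition of the regular representation of $S_n$ found by Sundaram in \cite{Su2}. Thrall \cite{T} decomposed this representation into symmetric powers of the modules $\Lie_n$ coming from the free Lie algebra. Sundaram showed that exterior powers can be used instead, once $\Lie_n$ is replaced by a variant $\Lie_n^{(2)}$. In plethystic notation her theorem (Theorem~\ref{main} below) is
\[ E[\Lie^{(2)}]=(1-p_1)^{-1}. \]
The substitution $p_m=t^m$, which records only the multiplicity of the trivial representation, turns it into Euler's identity \cite{Eu}
\begin{equation}\label{Euler}
\prod_{a\ge 0}\bigl(1+t^{2^a}\bigr)=(1-t)^{-1}.
\end{equation}
We show that the substitution loses nothing. The logarithm of each side of the theorem is a linear combination of the series $\log(1-p_m)$, and the series $\log(1-t^m)$ are linearly independent.

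The proof in \cite{Su2} starts from Foulkes' character formula \cite{F}. It evaluates certain sums of Ramanujan sums, converts them into alternating sums by \cite[Lemma 3.3]{Su1}, and inserts the results into the product formula of \cite[Theorem 3.2]{Su1}. A second route is to establish $\Lie^{(2)}=\sum_{a\ge0}\Lie[p_{2^a}]$ and then invoke Thrall's theorem; see \cite[Section 4]{Su3}. This route can also be phrased in terms of words, using the necklace formula of Ahlbach and Swanson \cite[Theorem 1.7]{AS} and the factorisation theorem of Chen, Fox and Lyndon \cite{CFL}. Our proof uses only the formula for an induced character, the power sum expansion of $E$, and \eqref{Euler}.

The closest earlier work is \cite{Su1}. There Sundaram writes series such as $\Lie^{(2)}$ in terms of the $\log(1-p_m)$ (Proposition 3.1), and notes that they are determined by a single sequence of numbers (Lemma 3.3). These numbers are the multiplicities of the trivial representation; see also Oh \cite[Section 2]{Oh}. We add two observations. The first is that this uniqueness applies to $\log E[\Lie^{(2)}]$ as well, so that the plethysm never has to be expanded. The second is that all the modules $\Lie_n^{(2)}$ are induced from one character of the group of roots of unity, so that no Ramanujan sum has to be evaluated.

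The theorems are stated in Section~\ref{SecStatements} and proved in Section~\ref{SecProofs}. Section~\ref{SecGeneral}, which is not needed for these proofs, applies the method to other characters.

\subsection{Preliminaries}
Our notation is that of \cite[Chapter I]{M}. We work in $\mathbb{C}[[p_1,p_2,\ldots]]$, where the power sum $p_m$ has degree $m$. The Frobenius characteristic $\ch$ determines an $S_n$-module up to isomorphism, and sends the regular representation to $p_1^n$. If $\chi$ is a linear character of a subgroup $G$ of $S_n$, the formula for an induced character reads
\begin{equation}\label{ind}
\ch\bigl(\chi\!\uparrow_G^{S_n}\bigr)=\frac{1}{|G|}\sum_{g\in G}\chi(g)\,p_{\mathrm{type}(g)},
\end{equation}
where $\mathrm{type}(g)$ is the cycle type of $g$.

Let $F=\sum_{n\ge1}f_n$, with $f_n$ homogeneous of degree $n$. The plethysm $p_k[F]$ is obtained from $F$ by replacing each $p_m$ with $p_{km}$, leaving scalars unchanged. For $H=\sum_{r\ge0}h_r$ and $E=\sum_{r\ge0}e_r$ we have
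\begin{equation}\label{logs}
\log H[F]=\sum_{k\ge1}\frac{p_k[F]}{k},\qquad
\log E[F]=\sum_{k\ge1}(-1)^{k-1}\frac{p_k[F]}{k}.
\end{equation}
For a partition $\lambda$ with $m_i$ parts equal to $i$ and $\ell(\lambda)$ parts in all, put
\[ H_\lambda[F]=\prod_i h_{m_i}[f_i],\qquad E_\lambda[F]=\prod_i e_{m_i}[f_i]. \]
Then $h_r[F]=\sum_{\ell(\lambda)=r}H_\lambda[F]$ and $e_r[F]=\sum_{\ell(\lambda)=r}E_\lambda[F]$.

Finally, write $\overline{G}\in\mathbb{C}[[t]]$ for the result of setting $p_m=t^m$ for all $m$ in a series $G$. This is evaluation in the single variable $t$. Suppose $\overline F=\sum_{n\in T}t^n$ for a set $T$ of positive integers. Then $\overline{p_k[F]}=\sum_{n\in T}t^{kn}$, and so \eqref{logs} gives
\begin{equation}\label{onevar}
\overline{H[F]}=\prod_{n\in T}(1-t^n)^{-1},\qquad
\overline{E[F]}=\prod_{n\in T}(1+t^n).
\end{equation}

\section{The identities for $\Lie_n$ and $\Lie_n^{(2)}$}\label{SecStatements}

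\begin{defn}\label{def}
Write $n=2^ab$ with $b$ odd, and let $C_n$ be the subgroup of $S_n$ generated by an $n$-cycle $c$. The modules $\Lie_n$ and $\Lie_n^{(2)}$ are induced from the characters of $C_n$ that send $c$ to $e^{2\pi i/n}$ and to $e^{2\pi i\,2^a/n}=e^{2\pi i/b}$, respectively.
\end{defn}

We use the same symbols for the Frobenius characteristics, and set $\Lie=\sum_{n\ge1}\Lie_n$ and $\Lie^{(2)}=\sum_{n\ge1}\Lie_n^{(2)}$. Klyachko \cite{K} identified $\Lie_n$ with the multilinear part of the free Lie algebra, but only Definition~\ref{def} is used here.

\begin{thm}[{Sundaram \cite[Theorem 2.5]{Su2}}]\label{main}
We have $E[\Lie^{(2)}]=(1-p_1)^{-1}$. Equivalently, for every $n\ge1$ the regular representation of $S_n$ is the direct sum, over $\lambda\vdash n$, of the modules with characteristics $E_\lambda[\Lie^{(2)}]$.
\end{thm}

\begin{ex}
For $n=4$ the five summands are as follows.
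\[
\begin{array}{|c|l|}\hline
\lambda & E_\lambda[\Lie^{(2)}]\\ \hline
(4) & s_{(4)}+s_{(2^2)}+s_{(2,1^2)}\\
(3,1) & s_{(3,1)}+s_{(2^2)}+s_{(2,1^2)}\\
(2^2) & s_{(3,1)}\\
(2,1^2) & s_{(3,1)}+s_{(2,1^2)}\\
(1^4) & s_{(1^4)}\\ \hline
\end{array}
\]
The trivial representation occurs only for $\lambda=(4)$, the binary expansion of $4$.
\end{ex}

In \cite{Su2} the decomposition is one of four identities, each paired with a known identity for $\Lie$. We prove this fuller statement as well. The first identities in \eqref{A} and \eqref{B} are due to Thrall \cite{T} and Cadogan \cite{C}, and the first in \eqref{D} is a form of a theorem of Lehrer \cite{Le}.

\begin{thm}[{Sundaram \cite[Theorem 2.3]{Su2}}]\label{full}
Put $F^*=\sum_{n\ge1}(-1)^{n-1}\omega(f_n)$. The following hold, with $n\ge1$ in \eqref{A} and $n\ge2$ in \eqref{C} and \eqref{D}:
\begin{align}
&\sum_{\lambda\vdash n}H_\lambda[\Lie]=p_1^n,
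&&\sum_{\lambda\vdash n}E_\lambda[\Lie^{(2)}]=p_1^n;\label{A}\\
&H[\Lie^*]=1+p_1,
&&E[(\Lie^{(2)})^*]=1+p_1;\label{B}\\
&\sum_{\lambda\vdash n}(-1)^{n-\ell(\lambda)}E_\lambda[\Lie]=0,
&&\sum_{\lambda\vdash n}(-1)^{n-\ell(\lambda)}H_\lambda[\Lie^{(2)}]=0;\label{C}\\
&\sum_{\lambda\vdash n}E_\lambda[\Lie]=2e_2p_1^{n-2},
&&\sum_{\lambda\vdash n}H_\lambda[\Lie^{(2)}]
=\sum_{\substack{\lambda\vdash n\\ \lambda_i\in\{1,2,4,\ldots\}}}p_\lambda.\label{D}
\end{align}
The four identities in each column are equivalent: if a series $F$ with $f_1=p_1$, put in place of $\Lie$ or $\Lie^{(2)}$, satisfies one of them in all degrees, then it satisfies the other three.
\end{thm}

\section{The Frobenius characteristic in one variable}\label{SecProofs}

Call a series \emph{logarithmic} if it has the form $\sum_{m\ge1}c_m\log(1-p_m)$ with $c_m\in\mathbb{C}$.

\begin{lem}\label{rigid}
\leavevmode
\begin{enumerate}
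\item If $F$ is logarithmic, then so are $\log H[F]$ and $\log E[F]$.
\item If $F$ and $G$ are logarithmic and $\overline F=\overline G$, then $F=G$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from \eqref{logs}, because $p_k[\log(1-p_m)]=\log(1-p_{km})$. For Part (2), if $F-G$ had a first nonzero coefficient $c_m$, then $\overline F-\overline G$ would begin with $-c_mt^m\ne0$.
\end{proof}

Let $U$ be the group of all complex roots of unity, let $U_n$ be its subgroup of order $n$, and let $o(z)$ be the order of $z\in U$. We regard $U_n$ as a subgroup of $S_n$ by letting it act on itself by multiplication. An element $z$ then has $n/o(z)$ cycles, each of length $o(z)$. For a homomorphism $\chi\colon U\to\mathbb{C}^\times$, define
\[ L^\chi=\sum_{n\ge1}\ch\bigl(\chi\!\uparrow_{U_n}^{S_n}\bigr),\qquad
T_\chi=\{n\ge1:\chi\text{ is trivial on }U_n\}. \]

\begin{lem}\label{char}
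The series $L^\chi$ is logarithmic, and $\overline{L^\chi}=\sum_{n\in T_\chi}t^n$.
\end{lem}

\begin{proof}
An element $z$ lies in $U_n$ exactly when $n=j\,o(z)$ for some $j\ge1$. Hence, by \eqref{ind},
\[ L^\chi=\sum_{n\ge1}\frac1n\sum_{z\in U_n}\chi(z)\,p_{o(z)}^{\,n/o(z)}
=-\sum_{z\in U}\frac{\chi(z)}{o(z)}\log\bigl(1-p_{o(z)}\bigr). \]
This is logarithmic, since there are finitely many $z$ of each order. Setting $p_m=t^m$ in the middle expression, the coefficient of $t^n$ is the average of $\chi$ over $U_n$. This is $1$ if $n\in T_\chi$ and $0$ otherwise.
\end{proof}

\medskip\noindent
\textbf{Proof of Theorem~\ref{main}:}
\begin{proof}
The group $U$ is the direct product of its subgroup of elements of $2$-power order and its subgroup of elements of odd order. Let $\chi$ be the projection onto the second factor, so that $T_\chi=\{1,2,4,\ldots\}$. If $n=2^ab$ with $b$ odd, then $c=e^{2\pi i/2^a}e^{2\pi i/b}$ generates $U_n$, so it is an $n$-cycle, and $\chi(c)=e^{2\pi i/b}$. Thus $\Lie^{(2)}=L^\chi$.

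By Lemma~\ref{char} and Lemma~\ref{rigid}(1), the series $\log E[\Lie^{(2)}]$ is logarithmic. By Lemma~\ref{char}, \eqref{onevar} and \eqref{Euler}, its value in one variable is
\[ \log\prod_{a\ge0}\bigl(1+t^{2^a}\bigr)=-\log(1-t). \]
The logarithmic series $-\log(1-p_1)$ has the same value, so the two are equal by Lemma~\ref{rigid}(2).
\end{proof}

\medskip\noindent
\textbf{Proof of Theorem~\ref{full}:}
\begin{proof}
The series $\Lie$ is $L^\chi$ for $\chi(z)=z$, and here $T_\chi=\{1\}$. By Lemma~\ref{char} and \eqref{onevar},
\[ \overline{H[\Lie]}=\frac1{1-t},\qquad
\overline{E[\Lie]}=\frac{1-t^2}{1-t},\qquad
\overline{H[\Lie^{(2)}]}=\prod_{a\ge0}\frac1{1-t^{2^a}}. \]
Taking logarithms and applying Lemma~\ref{rigid} as before, we obtain
\[ H[\Lie]=\frac1{1-p_1},\qquad
E[\Lie]=\frac{1-p_2}{1-p_1},\qquad
H[\Lie^{(2)}]=\prod_{a\ge0}\frac1{1-p_{2^a}}. \]
Since $p_1^2-p_2=2e_2$, the degree $n$ terms of these identities and of Theorem~\ref{main} give \eqref{A} and \eqref{D}.

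The identities $1/H=\sum_r(-1)^re_r$ and $1/E=\sum_r(-1)^rh_r$ give
\[ \frac1{H[F]}=\sum_\lambda(-1)^{\ell(\lambda)}E_\lambda[F],\qquad
\frac1{E[F]}=\sum_\lambda(-1)^{\ell(\lambda)}H_\lambda[F]. \]
As $1/H[\Lie]=1/E[\Lie^{(2)}]=1-p_1$ has no terms of degree $n\ge2$, this proves \eqref{C}.

Let $\theta$ be the automorphism sending each $p_m$ to $-p_m$. It acts as $(-1)^n\omega$ in degree $n$, so $F^*=-\theta(F)$. It also commutes with $F\mapsto p_k[F]$. Hence \eqref{logs} gives $H[F^*]=\theta(1/H[F])$ and $E[F^*]=\theta(1/E[F])$. Since $\theta(1-p_1)=1+p_1$, this proves \eqref{B}.

For the equivalence, substitute $F$ into any of the eight identities. For $n\ge2$, the degree $n$ term on the left is $\pm f_n$ or $\pm\omega(f_n)$ plus an expression in $f_1,\ldots,f_{n-1}$, and the right side does not involve $F$. So each identity has at most one solution with $f_1=p_1$. We have shown that $\Lie$ is a solution of each identity in the left column, and $\Lie^{(2)}$ of each identity in the right column.
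\end{proof}

\noindent\textit{Remark.}
The formula $H[F^*]=\theta(1/H[F])$ also gives
\[ H[(\Lie^{(2)})^*]=\sum_\lambda(-1)^{|\lambda|-\ell(\lambda)}\omega\bigl(E_\lambda[\Lie^{(2)}]\bigr)=\prod_{a\ge0}(1+p_{2^a}). \]
With this, all the generating functions of \cite[Theorem 3.5]{Su2} have been obtained.

\section{General characters}\label{SecGeneral}

The two lemmas apply to every character of $U$. They recover the following formulas, which are instances of \cite[Theorem 3.2]{Su1} and \cite[Theorem 4.4]{Su3}.

\begin{thm}\label{general}
For every homomorphism $\chi\colon U\to\mathbb{C}^\times$,
\[ H[L^\chi]=\prod_{n\in T_\chi}\frac1{1-p_n},\qquad
E[L^\chi]=\prod_{n\in T_\chi}\frac{1-p_{2n}}{1-p_n},\qquad
L^\chi=\sum_{n\in T_\chi}p_n[\Lie]. \]
\end{thm}

\begin{proof}
Take logarithms in the first two identities. In all three cases both sides are then logarithmic, and they agree in one variable by Lemma~\ref{char} and \eqref{onevar}. Now apply Lemma~\ref{rigid}(2).
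\end{proof}

For trivial $\chi$, the series $L^\chi$ is the sum $\Conj$ of the conjugation actions on $n$-cycles, and the first formula is Solomon's theorem \cite{So}. Next let $S$ be a set of primes, and let $\chi$ be the projection that kills the $q$-primary components of $U$ for $q\in S$. Then $L^\chi$ is the series $\Lie^S$ of \cite[Section 3]{Su3}, and $T_\chi$ consists of the positive integers with all prime factors in $S$. For $S=\{2\}$ the third formula is $\Lie^{(2)}=\sum_{a\ge0}p_{2^a}[\Lie]$. Comparing this with the case of trivial $\chi$ gives $\Conj=\sum_{k\text{ odd}}p_k[\Lie^{(2)}]$. These last two relations appear in \cite[Theorems 3.6 and 3.8]{Su2}.

\end{document}
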